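\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BK{\mathbb K}
\def\w{\omega}
\def\pt{\partial}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Arbitrary twists of $q$-holonomic sequences:\\ closure and exact rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garoufalidis and Koutschan showed that replacing $q$ by $\w q$, for a
root of unity $\w$ of order $m$, turns a $\pt$-finite sequence of rank
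$R$ in $r$ variables into one of rank at most $Rm^r$. We prove that for
large $m$ the exact rank is a quasi-polynomial in $m$, we determine its
degree, and we decide when the bound is attained infinitely often. We
also remove the hypothesis on $\w$: for every algebraic substitution in
$q$ we characterize the sequences that stay $\pt$-finite and those that
stay $q$-holonomic. As an application, the twisted colored Jones
polynomial of the figure-eight knot has minimal recurrence order $3m$
for every~$m$.
\end{abstract}

\section{Introduction}

One calls $f_n(q)$ a \emph{$q$-holonomic} sequence when it obeys a
nonzero recurrence $\sum_jc_j(q,q^n)f_{n+j}(q)=0$ with polynomials
$c_j$. The notion goes back to Zeilberger~\cite{Z}, and the colored
Jones polynomial of a knot is a prominent example~\cite{GL1}. It has two
versions in $r$ variables. A sequence is
\emph{$\pt$-finite}~\cite{Chy} if it obeys such a recurrence in each
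coordinate direction, while $q$-holonomicity is a stronger growth
condition~\cite{Sab,GL2}.

The \emph{twist} of $f$ by a number $\w\ne0$ is $f(\w q)$. The main
theorem of Garoufalidis and Koutschan~\cite[Thm.~1]{GK} says that
twisting by a root of unity of order $m$ preserves $\pt$-finiteness and
multiplies the rank by at most $m^r$. They also treated $q\to q^\alpha$
for rational $\alpha$, and conjectured that both operations preserve
multivariate $q$-holonomicity. Belletti~\cite{Be} has proved that
conjecture. For other $\w$ closure fails, as $q^{n^2}$
shows~\cite{GV}. In one variable the failure is explained by a theorem
of B\'ezivin and Boutabaa~\cite{BB}, revisited by Sch\"afke and
Singer~\cite{SS}: a power series satisfying $q$-difference equations for
two independent bases is rational.

This article answers the two questions that remain: which sequences
survive a given substitution, and what the rank of a twist really is.

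Theorem~\ref{thm.closure} is a necessary and sufficient condition for
$\pt$-finiteness to survive. It allows any number of variables and of
indeterminates $q_j$, and arbitrary algebraic substitutions. For roots
of unity and rational powers the condition holds automatically, which
recovers the closure statements of~\cite{GK}. Theorem~\ref{thm.cobham}
shows that under any other substitution exactly the piecewise
exponential polynomials stay $q$-holonomic. For $r=1$ these two
characterizations are essentially the theorem of~\cite{BB,SS}. Our
extension of it is analogous to Semenov's extension~\cite{Se} of
Cobham's theorem~\cite{Co}.

Most of the work goes into Theorem~\ref{thm.rank}, which to our
knowledge is new even for $r=1$. For large $m$, the rank of
$f(e^{2\pi i\ell/m}q)$ is a polynomial in $m$ once $\ell$ and $m$ are
fixed modulo a suitable integer. Its degree is the dimension of the
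variety cut out by the constant-coefficient recurrences of~$f$. We do
not give effective bounds for the period or the threshold. In a concrete
case the method can give the rank for all $m$, and Section~\ref{sec.QT}
does this for the knot~$4_1$.

\section{When Twisting Preserves $\pt$-Finiteness}

\subsection{Operator Notation and Germs}

Let $\BK$ be an algebraically closed field of characteristic zero. We
identify its group $\mu$ of roots of unity with the complex one, and
$\mu_m$ is the subgroup of order $m$. Let $q_1,\dots,q_s$ be
indeterminates and $F$ an algebraic closure of $\BK(q_1,\dots,q_s)$. A
sequence is a map $f:\BZ^r\to F$; sequences on $\BN^r$ are extended by
zero. As in~\cite{GK}, fix $a_1,\dots,a_r\in\{1,\dots,s\}$ and put
\[
 (L_kf)_n=f_{n+e_k},\qquad (M_kf)_n=q_{a_k}^{n_k}f_n,\qquad
 A=F[L_1^{\pm1},\dots,L_r^{\pm1}].
\]
We use multi-index notation $M^b$, $L^\gamma$. The sequence $f$ is
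$\pt$-finite if for each $k$ it is killed by a nonzero element of
$F[M]\langle L_k\rangle$. For $s=1$ it is $q$-holonomic if the
$M^bL^\gamma f$ with $|b|,|\gamma|\le\nu$ span a space of dimension
$O(\nu^r)$. This implies $\pt$-finiteness~\cite[Thm.~7.2]{GL2}. Using
coefficients in $F$ rather than $\BK(q_1,\dots,q_s)$ changes neither
notion, since finitely many operators are defined over a finite
extension.

A \emph{coset} in $(F^*)^d$ is a translate of a subtorus. We use the
following theorem of Laurent~\cite{La}: \emph{the Zariski closure of any
subset of a finitely generated subgroup of $(F^*)^d$ is a finite union
of cosets.}

A subset of $\BZ^r$ is \emph{thin} if finitely many rational affine
hyperplanes cover it. The \emph{germ} of a sequence is its class modulo
sequences with thin support. Let $\chi_1,\dots,\chi_d:\BZ^r\to F^*$ be
multiplicatively independent characters. By Laurent's theorem, the zeros
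of a nonzero polynomial in the $\chi_i$ lie in finitely many sets
$\{n:\chi^b(n)=c\}$ with $b\ne0$, and these sets are thin. Hence the
germs form a vector space over the rational function field
$F(\chi_1,\dots,\chi_d)$.

\begin{lemma}\label{lem.germ}
{\rm(a)} A sequence is killed by a nonzero polynomial in $M$ if and only
if its support lies in finitely many rational hyperplanes, each
involving only variables $n_k$ with a common value of $a_k$.

{\rm(b)} Every $\pt$-finite sequence with thin support has this
property.
\end{lemma}
\begin{proof}
(a) On a set $\{M^b=c\}$ each sum $\sum_{a_k=j}b_kn_k$ is constant.
Conversely, each of the stated hyperplanes is the zero set of a
binomial.

(b) Let $u$ be $\pt$-finite and supported on a finite union $\Xi$ of
rational affine subspaces of dimension at most $d<r$. Choose
$\gamma\in\BZ^r$ such that no nonzero multiple of $\gamma$ translates
one of these subspaces onto one of them. A large multiple of a vector
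parallel to none of them will do. By $\pt$-finiteness there is a
relation $c_0u=\sum_{j=1}^tc_jL^{j\gamma}u$ with $c_j\in F[M]$ and
$c_0\neq0$. So the $\pt$-finite sequence $c_0u$ is supported on
$\Xi\cap\bigcup_j(\Xi-j\gamma)$, which has dimension less than $d$.
Iterate.
\end{proof}

Let $f$ be $\pt$-finite and let $W_f$ be the $A$-module generated by its
germ. By the lemma,
\[
 \rk f:=\dim_{F(M)}F(M)W_f
\]
is the rank of the full annihilating ideal of $f$. For $r=1$ it is the
minimal order of a recurrence.

A \emph{substitution} is a $\BK$-automorphism $\phi$ of $F$ such that
each $\phi(q_j)$ is algebraic over $\BK(q_j)$. Every choice of
nonconstant algebraic functions $\phi(q_j)$ extends to one. Put
$p_j=\phi^{-1}(q_j)$ and let $Y_k$ be multiplication by
$p_{a_k}^{n_k}$. Then $\phi(Y_kf)=M_k\,\phi f$. So $\phi f$ is
$\pt$-finite exactly when $f$ is $\pt$-finite with $Y$ in place of $M$,
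and in that case
\begin{equation}\label{eq.rkphi}
 \rk\phi f=\dim_{F(Y)}F(Y)W_f .
\end{equation}
Call the index $k$ \emph{tame} if $\phi(q_{a_k})=\w q_{a_k}^\alpha$ with
$\w\in\mu$ and $\alpha\in\BQ^*$. Equivalently, $Y_k^{u_k}=M_k^{v_k}$ for
some nonzero integers $u_k,v_k$.

\subsection{Main Theorems}

\begin{theorem}\label{thm.closure}
Let $f$ be $\pt$-finite and let $\phi$ be any substitution. Then
$\phi f$ is $\pt$-finite if and only if for every $k$ there is a nonzero
operator
\[
 C_k\in F[M_i: i\text{ tame}]\langle L_k\rangle
\]
such that $C_kf$ has thin support. If this holds and no index is tame,
then the constant-coefficient recurrences of the germ of $f$ form an
ideal of codimension
\[
 \dim_FW_f\le\rk f\cdot\rk\phi f .
\]
This bound is attained for all positive values of the two ranks.
\end{theorem}
\begin{proof}
Let $\Bbbk=F(M_i^{v_i}:i\text{ tame})$. Let $x$ and $y$ be the tuples of
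the $M_i$ and of the $Y_i$ with $i$ not tame. Together with the
generators of $\Bbbk$, these characters are multiplicatively
independent. So the germs form a vector space over $\Bbbk(x,y)$. We
claim that every $\Bbbk$-subspace $W$ of it satisfies
\begin{equation}\label{eq.LW}
 \dim_\Bbbk W\le\dim_{\Bbbk(x)}\Bbbk(x)W\cdot\dim_{\Bbbk(y)}\Bbbk(y)W .
\end{equation}
We may assume that $W$ has finite dimension. Choosing coordinates and
clearing denominators, we may assume $W\subset\Bbbk[x,y]^d$. For a fixed
term order, $\dim_\Bbbk W$ is the number of leading terms $x^ay^be_i$ of
elements of $W$. Elements with distinct pairs $(b,i)$ are independent
over $\Bbbk[x]$, and elements with distinct pairs $(a,i)$ are
independent over $\Bbbk[y]$. The two pairs determine the term, so
\eqref{eq.LW} follows.

The field $F(M)$ is finite over $\Bbbk(x)$, and $F(Y)$ is finite over
$\Bbbk(y)$. If $\phi f$ is $\pt$-finite, then \eqref{eq.LW} shows that
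$\Bbbk W_f$ has finite dimension, which yields the $C_k$. If no index is
tame, then $\Bbbk=F$ and \eqref{eq.LW} is the stated bound. For
$f=\sum_{0\le i<R'}\sum_{0\le j<R}M_1^iY_1^j\cdot1$ the two ranks are
$R$ and $R'$, and $\dim W_f=RR'$.

Conversely, suppose that the $C_k$ exist. Then $\Bbbk W_f$ has finite
dimension, so we may choose the $C_k$ with coefficients that are Laurent
polynomials in the $M_i^{v_i}=Y_i^{u_i}$. The sequence $C_kf$ is
$\pt$-finite with thin support. By Lemma~\ref{lem.germ} its support is
as in part~(a) of that lemma. It is therefore killed by a nonzero
polynomial in $Y$. This gives a recurrence for $f$ in $L_k$ over $F[Y]$.
\end{proof}

A \emph{piecewise exponential polynomial} is a finite sum of sequences
$1_\Pi(n)\,u(n)\lambda^n$, where $\Pi$ is a rational polyhedron, $u$ is
a polynomial over $F$, and $\lambda\in(F^*)^r$.

\begin{theorem}\label{thm.cobham}
Let $s=1$, and suppose that $\phi(q)$ is not a root of unity times a
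rational power of $q$.

{\rm(a)} Both $f$ and $\phi f$ are $\pt$-finite if and only if $f$
agrees with a piecewise exponential polynomial outside a thin set.

{\rm(b)} Both $f$ and $\phi f$ are $q$-holonomic if and only if $f$ is a
piecewise exponential polynomial.
\end{theorem}
\begin{proof}
Sums, products and affine substitutions of the indices preserve
$q$-holonomicity~\cite[Thm.~5.2]{GL2}. The univariate sequences $n$,
$\lambda^n$ and $1_\BN$ are $q$-holonomic, hence so is every piecewise
exponential polynomial. This class is stable under $\phi$, and for $s=1$
sequences with thin support are $\pt$-finite. Both ``if'' parts follow.

Let $f$ and $\phi f$ be $\pt$-finite. Theorem~\ref{thm.closure} gives
$C_k\in F[L_k]$, which we may take of degree $d_k\ge1$ with
$C_k(0)\ne0$. There are finitely many nonzero integral linear forms
$\psi_i$ and a constant $c$ such that all $C_kf$ vanish on
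$\Omega(c)=\{n:|\psi_i(n)|>c\text{ for all }i\}$. Put
$B=\prod_k\{0,\dots,d_k-1\}$. Let $G_n$ be the unique solution of
$C_1G=\dots=C_rG=0$ on $\BZ^r$ that agrees with $f$ on $n+B$. It is an
exponential polynomial.

If $c'$ is large and $n\in\Omega(c')$, the recurrences force $G_n=f$ on
$n+B+\{-1,0,1\}^r$. Hence $G_{n'}=G_n$ whenever $|n'-n|_\infty\le1$. If
$c''$ is larger still, any two points of $\Omega(c'')$ at which the
$\psi_i$ have the same signs are joined by such steps within
$\Omega(c')$: round the segment between them. So $f$ is one exponential
polynomial on each sign region of $\Omega(c'')$. The complement of
$\Omega(c'')$ is thin, which proves~(a).

For (b) use induction on $r$, the case $r=0$ being trivial. By (a) we
may assume that $f$ is supported on finitely many rational hyperplanes.
The restrictions of $f$ and $\phi f$ to one of them are $q$-holonomic in
$r-1$ variables. So the restriction of $f$, extended by zero, is a
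piecewise exponential polynomial. Subtract it and pass to the next
hyperplane.
\end{proof}

The substitutions excluded here preserve $q$-holonomicity~\cite{Be}, so
all substitutions are now accounted for. We turn to the rank at roots of
unity. The \emph{support} $\supp W\subset(F^*)^r$ of a finitely
generated $A$-module is the zero set of its annihilator. Thus
$\supp W_f$ is cut out by the constant-coefficient recurrences that $f$
satisfies outside thin sets.

\begin{theorem}\label{thm.rank}
Let $s=1$, let $f$ be $\pt$-finite of rank $R\ge1$, and put
$\kappa=\dim\supp W_f$. There is an integer $N\ge1$ such that the
following hold for $\w=e^{2\pi i\ell/m}$ with $\gcd(\ell,m)=1$.

{\rm(a)} The irreducible components $X$ of $\supp W_f$ are cosets, and
for every $m$
\[
 \rk f(\w q)\le R\sum_Xm^{\dim X}.
\]

{\rm(b)} For all sufficiently large $m$, $\rk f(\w q)$ is a polynomial
in $m$ of degree exactly $\kappa$. The polynomial depends only on the
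residues of $\ell$ and $m$ modulo $N$.

{\rm(c)} Let $R^*=\min\{\rk Cf:0\ne C\in A\}$. Then
$\rk f(\w q)\le R^*m^r+O(m^{r-1})$, and $\rk f(\w q)\ge R^*m^r$ whenever
$\gcd(m,N)=1$. In particular, the bound $Rm^r$ is attained for
infinitely many $m$ if and only if $R^*=R$.
\end{theorem}

The proof occupies Section~\ref{sec.rank}. Since $\kappa=0$ means
$\dim_FW_f<\infty$, Theorems~\ref{thm.closure} and~\ref{thm.rank} link
the two kinds of twist. A twist by some $\w\in\BK^*\setminus\mu$ is
$\pt$-finite exactly when the ranks are bounded on some infinite set of
roots of unity. In one variable this reads as follows.

\begin{corollary}\label{cor.uni}
A $q$-holonomic sequence $f_n(q)$ satisfies exactly one of the
following.

{\rm(i)} It obeys a constant-coefficient recurrence for all but finitely
many $n$. All its twists are $q$-holonomic of bounded order.

{\rm(ii)} Its twist by $\w$ is $q$-holonomic only for $\w\in\mu$. For
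large $m$, the minimal order at a primitive root $e^{2\pi i\ell/m}$ is
$\alpha m+\beta$, where $\alpha>0$ and $\beta$ are periodic in $\ell$
and~$m$.
\end{corollary}

In the examples we use a simple count. For distinct characters
$\chi:\BZ^r\to\BK^*$, the shift-stable lines $\chi F(M)$ are pairwise
nonisomorphic. So a sum of $t$ such characters with nonzero coefficients
in $F(M)$ has rank $t$. The twists below take this form by the identity
$(1-z)^{-1}=(1+z+\dots+z^{m-1})/(1-z^m)$.

\begin{example}
The sequence $\big(\sum_{i=1}^R2^{in_1}\big)\prod_k(1-2M_k)^{-1}$ has
rank $R$. Its twist by roots of unity of orders $m_1,\dots,m_s$ has rank
$Rm_{a_1}\cdots m_{a_r}$. So the bound of~\cite{GK} is the best one that
depends only on $R$ and the $m_j$. On the other hand, for $s=1$ the
twists of $(1-2M_1)^{-1}+(1-2M_2)^{-1}$ have rank $2m-1$. Here that
bound is $m^2$, and Theorem~\ref{thm.rank}(a) gives $2m$.
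\end{example}

\begin{example}
The residue of $\ell$ matters. For
$f_n=(1+e^{2\pi in/3}q^n)/(1-2q^{3n})$ the twist has rank $2m$ if
$3\nmid m$. If $3\mid m$, it has rank $m/3$ when $3\mid\ell+m/3$, and
rank $2m/3$ otherwise.
\end{example}

\begin{example}
For $s=2$ the rank need not be a quasi-polynomial in the two orders. The
twists of $(1-2q_1^{n_1}q_2^{n_2})^{-1}$ have rank
$\operatorname{lcm}(m_1,m_2)$.
\end{example}

\section{Behavior of the Rank at Roots of Unity}\label{sec.rank}

From now on $s=1$. Put $E_m=F(M_1^m,\dots,M_r^m)$ and $E=E_1$. The main
task is to compute $\dim_{E_m}E_mW_f$. We sort the composition factors
of $E_mW_f$ by type, show that each multiplicity can be read from one of
finitely many fixed modules, and count the types.

\subsection{Modules and Their Types}

An \emph{$m$-module} is a finite-dimensional $E_m$-vector space with an
action of $A$ such that $L^\gamma M^b=q^{\gamma\cdot b}M^bL^\gamma$ for
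$b\in m\BZ^r$. A $g$-module is an $m$-module whenever $g\mid m$.
Statements about $1$-modules apply to $g$-modules after replacing $q,M$
by $q^g,M^g$. We freely change coordinates by $\mathrm{GL}_r(\BZ)$.
Write $q^b=(q^{b_1},\dots,q^{b_r})$. In a $1$-module, multiplication by
$M^b$ permutes the $m$-submodules, and $\supp M^bW=q^b\supp W$.

For $1$-modules $V,V'$ and $\zeta\in\mu^r$, let $\cE_\zeta(V,V')$ be the
space of $A$-linear maps $e$ with $eM^b=\zeta^bM^be$ for all $b$. It is
the space of rational solutions of a linear $q$-difference system, so it
has finite dimension over $F$. Every homomorphism $e:V\to V'$ of
$m$-modules decomposes as
\begin{equation}\label{eq.fourier}
 e=\sum_{\zeta\in\mu_m^r}e_\zeta,\qquad
 e_\zeta=m^{-r}\sum_{b\bmod m}\zeta^{-b}M^{-b}eM^b\in\cE_\zeta(V,V').
\end{equation}
As in the theorems of Clifford and Maschke, \emph{a $1$-module is
semisimple if and only if it is semisimple as an $m$-module}. Indeed, a
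simple $1$-module is the sum of the translates $M^bS'$ of any simple
$m$-submodule $S'$. Conversely, if $e$ is a projection onto a
$1$-submodule, so is~$e_1$.

Coordinates are \emph{adapted} to a coset $Z$ if
$Z=\{L_1=\lambda_1,\dots,L_h=\lambda_h\}$. We then write
$E'_m=F(M_{h+1}^m,\dots,M_r^m)$ and $E'=E'_1$, and $V_Z$ denotes the
joint eigenspace of $L_1,\dots,L_h$ in $V$ for
$\lambda_1,\dots,\lambda_h$. The spaces $M^bV_Z$, $b\in\BZ^h$, belong to
distinct eigenvalues. Hence
\begin{equation}\label{eq.inj}
 E\otimes_{E'}V_Z\longrightarrow V\quad\text{is injective,}
\end{equation}
and $V_Z$ is a $1$-module in the last $r-h$ variables. An irreducible
variety is \emph{associated} to $V$ if its prime ideal in $A$ is the
annihilator of an element. The word torsion always refers to the ring of
shift operators.

\begin{lemma}\label{lem.simple}
Every variety associated to a $1$-module is a coset. Let $S$ be simple
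and let $Z$ be associated to $S$ and of minimal dimension. Then every
variety associated to $S$ contains some $q^bZ$. In adapted coordinates
$S=E\otimes_{E'}S_Z$, and $S_Z$ is simple and torsion-free as a module
in the last $r-h$ variables.
\end{lemma}
\begin{proof}
Let $S_Z$ be the subspace killed by the prime ideal of $Z$. By
minimality, this ideal is the annihilator of each nonzero element of
$S_Z$. Put $\Lambda=\{b:q^bZ=Z\}$. Then $S_Z$ is stable under
$M^\Lambda$, and the sum of the $M^bS_Z$ over $b\in\BZ^r/\Lambda$ is
direct. So elements of $S_Z$ that are independent over $F(M^\Lambda)$
are independent over $E$, and $F(M^\Lambda)S_Z$ has finite dimension
over $F(M^\Lambda)$.

For $\gamma\perp\Lambda$ the operator $L^\gamma$ acts linearly on this
space and commutes with all shifts. Its minimal polynomial has
shift-invariant coefficients, which therefore lie in $F$. Thus
$L^\gamma$ is constant on $Z$. It follows that $Z$ lies in a translate
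of the torus $\{L^\gamma=1:\gamma\perp\Lambda\}$. This torus is the
Zariski closure of $q^\Lambda$ and so stabilizes $Z$. Hence $Z$ is a
coset. The map \eqref{eq.inj} is onto because $S$ is simple, and the
assertions about $S_Z$ follow.

Expansion in iterated Laurent series in $M_1,\dots,M_h$ writes each
$w\in S$ as
\begin{equation}\label{eq.expand}
 w=\sum_{b\in\BZ^h}M^bw_b,\qquad w_b\in S_Z,
\end{equation}
and $A$ acts term by term. So $\supp Aw$ is the Zariski closure of the
union of the $q^bZ$ with $w_b\ne0$. By Laurent's theorem it is a finite
union of cosets. Finally, a variety associated to any $1$-module is
associated to one of its composition factors.
\end{proof}

Put $[Z]_m=\{q^{mb}Z:b\in\BZ^r\}$. By the lemma, the associated
varieties of minimal dimension of a simple $m$-module form one class
$[Z]_m$, which we call its \emph{type}. For an $m$-module $U$, let
$d_{m,Z}(U)$ be the total $E_m$-dimension of its composition factors of
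type $[Z]_m$. This function is additive in exact sequences.

\begin{lemma}\label{lem.type}
{\rm(a)} Let $W$ be a finitely generated $A$-submodule of an $m$-module.
If $d_{m,Z}(E_mW)>0$, then $\supp W$ contains a member of $[Z]_m$.

{\rm(b)} If $S$ is a simple $g$-module of type $[Z_S]_g$ and $g\mid m$,
then
\[
 d_{m,Z}(S)=\dim_{E_g}S\cdot
 \#\{a\in g\BZ^r/m\BZ^r:q^aZ_S\in[Z]_m\}.
\]
\end{lemma}
\begin{proof}
(a) Let $U'/U''$ be a composition factor of type $[Z]_m$. Clearing
denominators, we find $w\in U'\setminus U''$ that lies in a finite sum
of spaces $M^{mb}W$. The support of $Aw$ contains a member of $[Z]_m$,
and it lies in a finite union of sets $q^{mb}\supp W$.

(b) We may take $g=1$. In adapted coordinates, $S$ is the direct sum of
the $m$-modules $M^aE_mS_{Z_S}$, $a\in\BZ^h/m\BZ^h$, each of dimension
$m^{r-h}\dim_ES$. A composition factor of this summand embeds in $S$ by
semisimplicity. So the cosets in its type have dimension at least
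$\dim Z_S$. By (a), one of them lies in $q^aZ_S$. The type is therefore
$[q^aZ_S]_m$.
\end{proof}

For cosets $Z$ and $X$, the set $\{a:q^aZ\subset X\}$ is either empty or
of the form $\{a:Ba=c\}$, with $B:\BZ^r\to\BZ^{r-\dim X}$ linear and
onto. In the second case,
\begin{equation}\label{eq.cong}
 X\text{ contains a member of }[q^aZ]_m\iff Ba\equiv c\pmod m .
\end{equation}
This congruence has $m^{\dim X}$ solutions modulo $m$. Apply
Lemma~\ref{lem.type} to the composition factors of a $1$-module $V$. For
every finitely generated $A$-submodule $W\subset V$ we obtain
\begin{equation}\label{eq.upper}
 \dim_{E_m}E_mW\le\dim_EV\cdot\sum_Xm^{\dim X},
\end{equation}
where $X$ runs through the components of $\supp W$.

\subsection{Two Finiteness Lemmas}

The first lemma rests on the existence of a holonomic submodule in a
rational system, a fact from Sabbah's theory~\cite{Sab}. We include a
direct argument in the style of the Ore--Sato theorem.

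For a prime $D$ of a Laurent polynomial ring in $M$, taken up to units,
let $\cO_D$ be its local ring and $\gamma D$ its image under
$M\to q^\gamma M$. Its stabilizer $\Gamma_D$ consists of the $\gamma$
orthogonal to all differences of exponents of $D$. It is a direct
summand of the lattice of shifts, of corank $j(D)\ge1$.

\begin{lemma}\label{lem.stab}
If $S$ is a simple torsion-free $1$-module, then $\cE_\zeta(S,S)\ne0$
for only finitely many $\zeta\in\mu^r$.
\end{lemma}
\begin{proof}
We first find $v\ne0$ such that $\sum_bAM^bv$ has finite rank over $A$.
Identify $S$ with $E^d$. Fix a prime $D$, write
$\BZ^r=\Gamma_D\times\BZ^j$, and consider the $\cO_D$-lattices
$\cL(\gamma)=L^{-\gamma}\cO_{\gamma D}^d$. For fixed $\delta$, the
matrix of $L^\delta$ is invertible at all but finitely many primes. So
$\cL(\gamma+\delta)=\cL(\gamma)$ for $\gamma$ outside finitely many
classes modulo $\Gamma_D$. Outside $\Gamma_D\times(\text{a large box})$,
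the function $\cL(\gamma)$ is therefore constant if $j\ge2$, and
constant on each of the two ends if $j=1$. Let $\cL$ be such a constant
value.

For $\delta\in\Gamma_D$ we have
$\cL(\gamma+\delta)=L^{-\delta}\cL(\gamma)$. Hence $\cL$ is
$\Gamma_D$-stable, and $D^c\cL\subset\cL(\gamma)\subset D^{-c}\cL$ for
some $c$ and all $\gamma$. The lattices
$\mathcal M_{\gamma D}=L^\gamma\cL$ are thus well defined, are permuted
by the shifts, and lie at bounded distance from the $\cO_{\gamma D}^d$.
If $j\ge2$, they equal $\cO_{\gamma D}^d$ with finitely many exceptions.
For all but finitely many orbits of primes there is no exception at all.

Choose $0\ne v\in F[M]^d$ lying in every $\mathcal M_D$ with
$j(D)\ge2$. The poles of all $L^\gamma v$ then have bounded order, and
those with $j\ge2$ lie in a fixed finite set. For $|\gamma|\le\nu$, the
poles with $j=1$ are translates by at most $O(\nu)$ of finitely many
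primes, so there are $O(\nu)$ of them. These $L^\gamma v$ therefore have
a common denominator of degree $O(\nu)$. Their pole orders at
$M_k=0,\infty$ are also $O(\nu)$. So the $M^bL^\gamma v$ with
$|b|,|\gamma|\le\nu$ span a space of dimension $O(\nu^r)$. If $t$ of the
$M^bv$ are independent over $A$, this dimension is eventually at least
$t\nu^r$. Hence $t$ is bounded.

Now choose a nonzero $A$-submodule $H\subset S$, stable under all $M^b$,
of minimal rank $t<\infty$. Since $EH=S$, it meets every other nonzero
submodule of this kind. A nonzero $e\in\cE_\zeta(S,S)$ is bijective, so
$H$, $eH$ and $H\cap eH$ all have rank $t$. Thus $e$ acts on the
$t$-dimensional space $Q\otimes_AH$, where $Q=F(L)$.

Such maps for distinct $\zeta$ are independent over $Q$. Indeed,
conjugating a shortest relation $e^{(0)}=\sum_iu_i(L)e^{(i)}$ by $M^b$
gives $u_i(q^bL)=(\zeta_0/\zeta_i)^bu_i(L)$ for all $b$. Then a power of
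$u_i$ is constant, so $u_i$ is constant and $\zeta_i=\zeta_0$. Hence at
most $t^2$ values of $\zeta$ occur.
\end{proof}

For the second lemma, let $\Bbbk\supset F$ be any field and let the
shifts act $\Bbbk$-linearly on $\Bbbk(M)=\Bbbk(M_1,\dots,M_h)$. For
$t\in\mu^h$ put $\tau_tu=u(tM)$. Call $u$ \emph{small} if it is killed
by a product of operators $L^\gamma-q^c$ with $0\ne\gamma\in\BZ^h$ and
$c\in\BZ$. For $h=0$ this means $u=0$. Equivalently, the exponents in
the iterated Laurent expansion of $u$ form a thin set.

\begin{lemma}\label{lem.rat}
For every finite-dimensional $\Bbbk$-space $\cW\subset\Bbbk(M)$ there is
an $N$ with the following property. If a finite sum
$\sum_{t\in\mu^h}\tau_tw_t$ with $w_t\in\cW$ is small, then so is its
partial sum over each class modulo $\mu_N^h$.
\end{lemma}
\begin{proof}
Use induction on $h$, the case $h=0$ being trivial. Note that $N$ may
always be replaced by a multiple. Let $\Sigma$ be the finite set of
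primes of $\Bbbk[M^{\pm1}]$ at which elements of $\cW$ have poles, and
let $d$ bound the pole orders.

Fix $D\in\Sigma$. Choose coordinates $M=(M',M'')$ such that $D$ involves
only the $j=j(D)$ variables $M''$, and write $t=(t',t'')$ accordingly.
The stabilizer of $D$ in $\mu^j$ is finite. So $\tau_tw_t$ can have a
pole at $D$ only if $t''$ lies in a fixed finite group $\mu_{N'}^j$.

By Cohen's structure theorem,
$\Bbbk[M''^{\pm1}]_{(D)}/(D^d)\cong\Bbbk'[D]/(D^d)$ for a field
$\Bbbk'\supset\Bbbk$. This identifies the space $D^{-d}\cO_D/\cO_D$ of
polar parts with $\Bbbk'(M')^d$, compatibly with $\Gamma_D$ and the
$\tau_{t'}$. An operator $L^\gamma-q^c$ with $\gamma\notin\Gamma_D$ is
injective on the direct sum of the polar parts along the orbit of $D$,
since $\BZ\gamma$ permutes the summands freely. So the polar part at $D$
of our small sum is killed by the factors with $\gamma\in\Gamma_D$. In
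other words, its $d$ coordinates are small in $\Bbbk'(M')$.

Apply the induction hypothesis to the $\Bbbk'$-span of the coordinates
of the polar parts of $\tau_{t''}\cW$, $t''\in\mu_{N'}^j$. Let $N$ be a
common multiple of the resulting integer and of $N'$, for all
$D\in\Sigma$. Then the polar part at $D$ of each partial sum is killed
by a product of operators $L^\gamma-q^c$ with
$0\ne\gamma\in\Gamma_D$. Applying $\tau_t^{-1}$ to the whole sum gives
the same conclusion at every prime $\tau_tD$. A partial sum has finitely
many poles, so a product of such operators turns it into a Laurent
polynomial. Laurent polynomials are small because $h\ge1$.
\end{proof}

\subsection{Stabilization}

For an element $w$ of a $1$-module, let $U_m(w)$ be the smallest of the
$m$-modules $E_mACw$ with $0\ne C\in A$. It exists because this family
is directed and the dimensions are finite. It is the smallest
$m$-submodule modulo which $w$ is torsion. Its formation commutes with
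homomorphisms and with multiplication by $M^b$, and $U_m(Cw)=U_m(w)$ for
$C\ne0$.

\begin{proposition}\label{prop.stable}
For each $w$ in a $1$-module $V$ there is an $N$ such that
$U_m(w)=U_{\gcd(m,N)}(w)$ for all $m$.
\end{proposition}
\begin{proof}
Write $U_m=U_m(w)$. It suffices to find $N$ such that
$M^bU_m\subset U_m$ for all $b\in N\BZ^r$ and all $m$. For then $U_m$ is
a $\gcd(m,N)$-module, and minimality gives the claim.

Suppose first that $V$ is a direct sum of simple modules. Then $U_m$ is
the kernel of an endomorphism of the $m$-module $V$. We must show that
$M^bw$ is torsion modulo $U_m$. So it is enough to find, for each of the
finitely many summands $S$, an $N$ with this property: if $e:V\to S$ is
a homomorphism of $m$-modules and $ew$ is torsion, then $eM^bw$ is
torsion for $b\in N\BZ^r$.

Write $S=E\otimes_{E'}S_Z=E'(M_1,\dots,M_h)^d$ as in
Lemma~\ref{lem.simple}. By \eqref{eq.expand} and Laurent's theorem, an
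element is torsion if and only if its coordinates are small. The maps
$\tau_t$, acting on coordinates, lie in $\cE_{(t,1)}(S,S)$. Split
$\zeta=(t,\eta)\in\mu^h\times\mu^{r-h}$. A nonzero element of
$\cE_\zeta(V,S)$ maps some summand of $V$ bijectively to $S$. Two such
bijections from the same summand differ by an element of some
$\cE_{\zeta'}(S,S)$, and this element preserves $S_Z$.
Lemma~\ref{lem.stab}, applied to $S_Z$, thus confines $\eta$ to a finite
set.

Hence $\cW=\sum_\eta\cE_{(1,\eta)}(V,S)\,w$ has finite dimension. Let
$N$ kill all these $\eta$ and satisfy Lemma~\ref{lem.rat} for the
$E'$-span of the coordinates of $\cW$. Put
$w_t=\tau_t^{-1}\sum_\eta e_{(t,\eta)}w\in\cW$. For $b\in N\BZ^r$,
\eqref{eq.fourier} gives
\[
 ew=\sum_t\tau_tw_t,\qquad eM^bw=M^b\sum_t(t,1)^b\,\tau_tw_t .
\]
The factor $(t,1)^b$ is constant on classes modulo $\mu_N^h$. So
$eM^bw$ is torsion by Lemma~\ref{lem.rat}.

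For general $V$ use induction on the length. Let $S\subset V$ be simple.
There is an $N_1$ such that $U_m+S=U_g+S$ for $g=\gcd(m,N_1)$. Then
$U_g/U_m$ is a quotient of $S\cap U_g$, hence a semisimple $m$-module.
The finite intersection $J=\bigcap_{b\in g\BZ^r/m\BZ^r}M^bU_m$ is a
$g$-module. The quotient $U_g/J$ is semisimple as an $m$-module, and
therefore as a $g$-module. So $U_m$ contains the radical
$\operatorname{rad}U_g$ of the $g$-module $U_g$.

Choose $C\ne0$ with $Cw\in U_g$, and apply the semisimple case to the
image of $Cw$ in $U_g/\operatorname{rad}U_g$. This gives an $N$ that
works for all $m$ with $\gcd(m,N_1)=g$. Take a common multiple over the
divisors $g$ of $N_1$.
\end{proof}

To handle the torsion we localize in $m$. Fix a profinite integer
$\hat m\in\hat\BZ$. A statement holds \emph{for $m$ near $\hat m$} if it
holds for all positive $m$ in some residue class containing $\hat m$.

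For $m$-submodules $U,U'$ of $V$, write $U\preceq_ZU'$ if
$d_{m,Z}((U+U')/U')=0$. This relation is transitive and compatible with
sums, and it depends only on $[Z]_m$. Write $U\sim_ZU'$ if it holds in
both directions. In that case $d_{m,Z}(U)=d_{m,Z}(U')$.

\begin{proposition}\label{prop.structure}
Let $W$ be a finitely generated $A$-submodule of a $1$-module $V$. There
are a finite set $\cP$ of cosets and $A$-submodules $W(X)\subset W$, for
$X\in\cP$, with the following property. For every sufficiently divisible
integer $g\mid\hat m$, all $m$ near $\hat m$, and all cosets $Z$,
\[
 E_mW\ \sim_Z\ \sum_XE_gW(X),
\]
where $X$ runs through the cosets in $\cP$ that contain a member of
$[Z]_m$.
\end{proposition}
\begin{proof}
Fix a coset $X$. Call an $A$-submodule $W'\subset W$ \emph{good} if
there is a $g\mid\hat m$ such that $E_gW'\preceq_ZE_mW$ for all $m$ near
$\hat m$ and all cosets $Z\subset X$. Here $g$ may be replaced by any
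multiple dividing $\hat m$. Sums of two good submodules are good. Since
$W$ is Noetherian, there is a largest good submodule $W(X)$.

For a corresponding $g$, the module $W\cap E_gW(X)$ is good, so it
equals $W(X)$. Thus $W/W(X)$ embeds in the $g$-module
$\bar V=V/E_gW(X)$. By Lemma~\ref{lem.simple}, its support is a finite
union of cosets. We claim that
\begin{equation}\label{eq.notin}
 X\not\subset\supp\big(W/W(X)\big).
\end{equation}
Otherwise, the annihilator of some $w_1\in W/W(X)$ is the prime ideal of
a coset $X'\supset X$. Use coordinates adapted to $X'$. Then $w_1$ is a
nontorsion element of $\bar V_{X'}$, viewed as a $g$-module in the last
$r-h$ variables. Proposition~\ref{prop.stable} gives $0\ne w_2\in Aw_1$
and a multiple $g'\mid\hat m$ of $g$ such that
$E'_mAw_2=E'_{g'}Aw_2$ for $m$ near $\hat m$. Therefore
\[
 E_{g'}Aw_2=\sum_{b\in g'\BZ^h/m\BZ^h}M^bE_mAw_2 .
\]
Let $Z\subset X$. If $b\not\equiv0\pmod m$, the support $q^bX'$ of
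$M^bAw_2$ is disjoint from all members of $[Z]_m$. By
Lemma~\ref{lem.type}(a), $E_{g'}Aw_2\preceq_ZE_mAw_2$. For a lift
$\tilde w\in W$ of $w_2$ we get
\[
 E_{g'}\big(W(X)+A\tilde w\big)\ \preceq_Z\ E_gW(X)+E_mA\tilde w
 \ \preceq_Z\ E_mW .
\]
This contradicts the maximality of $W(X)$ and proves \eqref{eq.notin}.

Let $\cP$ be the smallest family that contains $(F^*)^r$ and, with each
$X$, the components of $X\cap\supp(W/W(X))$. These components are
cosets, and they have smaller dimension than $X$ by \eqref{eq.notin}. So
$\cP$ is finite. Let $g$ be suitable for all $X\in\cP$.

Given $m$ and $Z$, let $W'$ be the sum of the $W(X)$ that occur in the
statement. Goodness gives $E_gW'\preceq_ZE_mW$. For $Z'\in[Z]_m$, take a
minimal $X\in\cP$ containing $Z'$. Then $Z'\not\subset\supp(W/W(X))$,
and hence $Z'\not\subset\supp(W/W')$. Lemma~\ref{lem.type}(a), applied
to the image of $W$ in $V/E_gW'$, gives $E_mW\preceq_ZE_gW'$.
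\end{proof}

\subsection{Proof of Theorem~\ref{thm.rank}}

Put $W=W_f$ and $V=EW$. For the twist by $\w$ we have
$Y_k=\w^{-n_k}M_k$, so $F(Y)$ is an extension of $E_m$ of degree $m^r$.
By \eqref{eq.rkphi}, $\rk f(\w q)\le\dim_{E_m}E_mW$. Part~(a) now
follows from Lemma~\ref{lem.simple} and \eqref{eq.upper}.

\emph{A formula for the rank.} The last inequality can be strict,
because the spaces $\chi V$, for characters $\chi$ of finite order, need
not be independent. Choose $N_0$ minimizing
$\delta(\nu)=\dim_E(1_{\nu\BZ^r}V)$. Then $\delta(\nu)=\delta(N_0)$ for
all multiples $\nu$ of $N_0$. The space
\[
 \sum_{\chi^\nu=1}\chi V=\bigoplus_{c\bmod\nu}1_{c+\nu\BZ^r}V
\]
has dimension $\nu^r\delta(\nu)$, since the shifts permute the summands
on the right. Put $\tilde V=\sum_{\chi^{N_0}=1}\chi V$. Comparing
dimensions shows that a sum of spaces $\chi\tilde V$, with $\chi$ of
finite order, is direct when the $\chi^{N_0}$ are distinct.

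Let $g_0=\gcd(m,N_0)$ and $\eta=\w^{-m/g_0}=e^{-2\pi i\ell/g_0}$. Put
\[
 W_b=\eta^{b\cdot n}W\subset\tilde V,\qquad
 U=\sum_{b\in\{0,\dots,g_0-1\}^r}M^{mb/g_0}E_mW_b\subset\tilde V .
\]
Then $F(Y)W=\sum_aY^aU$, where $a\in\{0,\dots,m/g_0-1\}^r$. This sum is
direct because $Y^aU\subset\w^{-a\cdot n}\tilde V$. Hence
\begin{equation}\label{eq.true}
 \rk f(\w q)=g_0^{-r}\dim_{E_m}U .
\end{equation}

\emph{Quasi-polynomiality.} There are finitely many pairs $(g_0,\eta)$,
and the pair is determined by $\ell$ and $m$ modulo $N_0$. Fix one, and
fix $\hat m\in g_0\hat\BZ$. Apply Proposition~\ref{prop.structure} to
each $W_b$, with a common $g$, to get families $\cP_b$.

For a coset $Z$, let $\cJ(Z)$ be the set of pairs $(b,X)$ with
$X\in\cP_b$ such that $q^{mb/g_0}X$ contains a member of $[Z]_m$. For
$m$ near $\hat m$ we then have $U\sim_ZV_{\cJ(Z)}$, where
\[
 V_\cJ=\sum_{(b,X)\in\cJ}M^{mb/g_0}E_gW_b(X).
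\]
These finitely many $g$-modules do not depend on $m$ near $\hat m$,
since $mb/g_0$ is then constant modulo $g$. Summing over all types and
using Lemma~\ref{lem.type}(b), we get
\[
 \dim_{E_m}U=\sum_\cJ\sum_S\dim_{E_g}S\cdot
 \#\{a\in g\BZ^r/m\BZ^r:\cJ(q^aZ_S)=\cJ\},
\]
where $S$ runs through the composition factors of the $g$-module
$V_\cJ$.

Write $a=ga'$ with $a'\in(\BZ/m\BZ)^r$, which counts each $a$ exactly
$g^r$ times. By \eqref{eq.cong} and inclusion--exclusion, the sum is a
fixed rational linear combination of the numbers of solutions of systems
\[
 B'a'\equiv c+m\beta\pmod m .
\]
Here $B'$ and $c$ are fixed and integral, and $\beta$ is a fixed
rational vector with $m\beta$ integral. As in the work of Kamiya,
Takemura and Terao~\cite{KTT}, bring $B'$ into Smith normal form. The
number of solutions becomes a product of factors of three kinds.
\begin{itemize}
\item A free variable contributes $m$.
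\item An equation $dz\equiv c_i+m\beta_i$ with $d\ne0$ contributes
$\gcd(d,m)$ or $0$, periodically in $m$.
\item An equation $0\equiv c_i+m\beta_i$ holds for large $m$ exactly
when $c_i=0$ and $\beta_i\in\BZ$.
\end{itemize}
So $\dim_{E_m}U$ is a polynomial in $m$ for all large $m$ near $\hat m$.
Since $g_0\hat\BZ$ is compact, finitely many such residue classes cover
it. This proves (b) except for the degree.

\emph{The degree.} By (a), the degree is at most $\kappa$. Let $X$ be a
component of $\supp W$ of dimension $\kappa$, and choose $w\in W$ whose
annihilator is the prime ideal of $X$. Apply
Proposition~\ref{prop.stable} to $w\in V_X$. It shows that $E'_mAw$
contains a nonzero $E'_g$-space, for some $g\mid m$ that is bounded
independently of $m$. By \eqref{eq.inj} for $m$-modules,
$\dim_{E_m}E_mW\ge(m/g)^\kappa$. Since $U\supset E_mW$, the degree is
$\kappa$.

\emph{Part (c).} Let $w$ be the germ of $f$, so that
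$R^*=\dim_EU_1(w)$. The image of $W$ in $V/U_1(w)$ is torsion. Applying
\eqref{eq.upper} to it gives $\dim_{E_m}E_mW\le R^*m^r+O(m^{r-1})$. Take
$N$ divisible by $N_0$ and by the integer that
Proposition~\ref{prop.stable} provides for $w$. If $\gcd(m,N)=1$, then
$g_0=1$ and $U=E_mW\supset U_m(w)=U_1(w)$. So \eqref{eq.true} gives the
lower bound. \qed

\section{An Application in Quantum Topology}\label{sec.QT}

Let $J_n(q)$ be the colored Jones polynomial of the knot $4_1$.
Table~1 of~\cite{GK} lists inhomogeneous recurrences of orders
$2,5,8,11,14$ for its twists with $m=1,\dots,5$. We show that these
orders are minimal and that the pattern continues.

\begin{proposition}
If $\w$ is a root of unity of order $m$, the minimal homogeneous
recurrence of $J_n(\w q)$ has order $3m$, and the minimal inhomogeneous
one has order $3m-1$. If $\w\ne0$ is not a root of unity, then
$J_n(\w q)$ is not $q$-holonomic.
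\end{proposition}
\begin{proof}
We start from the recurrence $PJ=b$ recorded in~\cite[Ex.~4]{GK}, where
\begin{align*}
 P={}&q^2M^2(q^2M-1)(qM^2-1)L^2+q^2M^2(M-1)(q^3M^2-1)\\
 &-(q^4M^4-q^3M^3-q^3M^2-qM^2-qM+1)(qM-1)^2(qM+1)L,\\
 b={}&qM(qM+1)(qM^2-1)(q^3M^2-1).
\end{align*}
We argue by specialization at $q=1$, as in~\cite{GK2}. Take a valuation
of $F$ above $q=1$ and its Gauss extension to $E$. The shift preserves
it and acts trivially on the residue field $\BK(M)$. After division by
its leading coefficient, $P$ reduces to
\[
 L^2-u(M)L+1,\qquad u=M^2-M-2-M^{-1}+M^{-2},
\]
and $u-2=M^{-2}(M+1)^2(M^2-3M+1)$. A right factor $L-y$ of $P$ would
reduce to a linear factor of this quadratic. Since $u^2-4$ is not a
square, $P$ is irreducible.

Next, $Py=b$ has no solution $y\in E$. By considering an extreme pole in
each $q$-orbit, one sees that the nonzero poles of $y$ would lie in
$\pm q^{\BZ/2}$. Since $u\ne2$, the function $y$ would be integral. Its
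reduction would have finite poles only at $0$ and $\pm1$. But the
reduced equation forces it to be $-M/(M^2-3M+1)$.

Let $W=W_J$, $V=EW$, and $V_0=E\cdot1_\BN\subset V$. A projection of $V$
onto $V_0$ would send $J$ to such a solution $y$. So $V$ is a nonsplit
extension of a simple module of dimension $2$ by $V_0$, and its socle is
$V_0$.

A nonzero left multiple of $P$ with coefficients in $E_m$ is a left
multiple of each $P(\zeta M,L)$, $\zeta\in\mu_m$. Its normalized
reduction is divisible by the $m$ pairwise coprime polynomials
$L^2-u(\zeta M)L+1$. So its order is at least $2m$, and $E_mW$ maps onto
$V/V_0$.

Suppose $E_mW\ne V$. Then $V/E_mW$ is a nonzero quotient of
$V_0\cong\bigoplus_{0\le a<m}M^aE_m$, whose summands are simple and
pairwise nonisomorphic. So the projection of $V_0$ onto one summand
extends to a homomorphism $e:V\to V_0$ of $m$-modules. By
\eqref{eq.fourier}, $me_1$ is then a projection of the $1$-module $V$
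onto $V_0$, a contradiction. Hence $E_mW=V$.

It follows that $F(Y)W=\sum_{0\le a<m}\w^{-an}V$. This sum is direct,
because the socles of the summands are simple and pairwise
nonisomorphic. Its dimension over $E_m$ is $3m^2$, so the rank of the
twist is $3m$. The space contains $1_\BN$, and dividing by the line it
spans gives the inhomogeneous order $3m-1$. The last assertion follows
from Corollary~\ref{cor.uni}, since the orders are unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G.~Belletti. An equivalent condition for $q$-holonomicity.
arXiv:2512.10837, 2025.

\bibitem{BB} J.-P.~B\'ezivin and A.~Boutabaa. Sur les \'equations
fonctionnelles $p$-adiques aux $q$-diff\'erences.
\emph{Collect. Math.} 43:125--140, 1992.

\bibitem{Chy} F.~Chyzak. An extension of Zeilberger's fast algorithm to
general holonomic functions. \emph{Discrete Math.} 217:115--134, 2000.

\bibitem{Co} A.~Cobham. On the base-dependence of sets of numbers
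recognizable by finite automata. \emph{Math. Systems Theory}
3:186--192, 1969.

\bibitem{GK} S.~Garoufalidis and C.~Koutschan. Twisting $q$-holonomic
sequences by complex roots of unity. In \emph{Proc. ISSAC 2012},
179--186. ACM, 2012. arXiv:1201.3353.

\bibitem{GK2} S.~Garoufalidis and C.~Koutschan. Irreducibility of
$q$-difference operators and the knot $7_4$.
\emph{Algebr. Geom. Topol.} 13:3261--3286, 2013.

\bibitem{GL1} S.~Garoufalidis and T.~T.~Q. L\^e. The colored Jones
function is $q$-holonomic. \emph{Geom. Topol.} 9:1253--1293, 2005.

\bibitem{GL2} S.~Garoufalidis and T.~T.~Q. L\^e. A survey of
$q$-holonomic functions. \emph{Enseign. Math.} 62:501--525, 2016.

\bibitem{GV} S.~Garoufalidis and R.~van der Veen. Asymptotics of quantum
spin networks at a fixed root of unity. \emph{Math. Ann.}
352:987--1012, 2012.

\bibitem{KTT} H.~Kamiya, A.~Takemura and H.~Terao. Periodicity of
non-central integral arrangements modulo positive integers.
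\emph{Ann. Comb.} 15:449--464, 2011.

\bibitem{La} M.~Laurent. \'Equations diophantiennes exponentielles.
\emph{Invent. Math.} 78:299--327, 1984.

\bibitem{Sab} C.~Sabbah. Syst\`emes holonomes d'\'equations aux
$q$-diff\'erences. In \emph{$D$-modules and Microlocal Geometry (Lisbon,
1990)}, 125--147. de Gruyter, 1993.

\bibitem{SS} R.~Sch\"afke and M.~F. Singer. Consistent systems of linear
differential and difference equations. \emph{J. Eur. Math. Soc.}
21:2751--2792, 2019.

\bibitem{Se} A.~L. Semenov. Presburgerness of predicates regular in two
number systems. \emph{Siberian Math. J.} 18:289--300, 1977.

\bibitem{Z} D.~Zeilberger. A holonomic systems approach to special
functions identities. \emph{J. Comput. Appl. Math.} 32:321--368, 1990.

\end{thebibliography}

\end{document}
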